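# Closing the conformal algebra of the nonlinear sigma model in the Hamiltonian scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** The closure of the conformal algebra is examined in the normal-ordered Hamiltonian quantisation of the nonlinear sigma model. For the bosonic model, the failure reported at two loops is shown to be removable. Locally, every analytic Ricci-flat metric admits counterterms which give two commuting Virasoro algebras to all loop orders. With world-sheet fermions, the algebra is computed exactly and globally for an arbitrary metric, torsion and dilaton. It closes on two commuting $N=1$ superconformal algebras if and only if the one-loop beta function vanishes. No special holonomy is needed.

## I. INTRODUCTION

Whether a classical symmetry algebra survives canonical quantisation depends on the counterterms that are admitted. For the nonlinear sigma model, Lin, Li and Liaw [1] normal order the canonical pair and correct the energy-momentum tensor up to two loops. They obtain the anomaly condition

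$$R_{\mu\nu}+\frac{\alpha}{4\pi T_s}R_{\mu\lambda\rho\tau}R_\nu{}^{\lambda\rho\tau}=0,\tag{1}$$

where $T_s$ is the tension and $\alpha$ is left undetermined. Their main finding is that, even then, the improved generators do not form two Virasoro algebras. They leave the inclusion of superfields open.

Two later lines of work use the same operator products. Hohm, Siegel and Zwiebach [2] wrote the bosonic closure conditions as field equations for a "double metric". Their first correction is of Green–Schwarz type [3], and the second was studied in Ref. [4].

With fermions, the scheme is the chiral de Rham complex [5,6], as pointed out in Ref. [7]. Two commuting superconformal algebras are known there for Calabi–Yau [8], generalised Calabi–Yau [9] and $G_2$ [10] targets. Ref. [11] is a review, and Ref. [12] constructs one $N=2$ algebra from Killing spinors. All these constructions rely on a special geometric structure. To our knowledge, the general Ricci-flat case has remained open. Exact supergravity equations were obtained in Ref. [13], but for the different current algebra of the ambitwistor string.

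We prove two results. The tensor $\beta_{\mu\nu}$ and the scalar $\Sigma$ are the usual one-loop expressions, recalled in Eqs. (6) and (7).

**Result A.** *Let $G$ be an analytic metric of any signature near a point of a target of dimension $D\ge3$, with no classical torsion or dilaton. Counterterms giving two commuting Virasoro algebras to all orders in $\hbar$ exist, as a formal series of analytic germs, if and only if $R_{\mu\nu}=0$. Both central charges can be made equal to $D$. At two loops the metric needs no correction.*

**Result B.** *Take any smooth target with a metric of any signature, a closed three-form and a dilaton. The model with fermions has globally defined supercurrents $Q_\pm$, whose exact products are Eqs. (36) and (37). They generate two commuting $N=1$ superconformal algebras if and only if $\beta_{\mu\nu}=0$. The central charges are then exactly $c_\pm=\frac32(D\pm\hbar\Sigma)$.*

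Section II fixes the operator products and collects the geometric identities.

Section III proves Result A. The Jacobi identity forces the anomaly at each order to be conserved, and a conserved anomaly can be cancelled by shifting the background.

Section IV proves Result B. An involution that reverses the right-moving fermions confines the whole anomaly to one fermion bilinear.

The scope of the results is discussed in Sec. V.

## II. SOME GENERAL FEATURES OF THE CURRENTS AND THE BACKGROUND

Let $z$ be the exponentiated world-sheet coordinate, $\partial=\partial_z$ and $\hbar=1/2\pi T_s$. Rescale the canonical momentum as $\Pi_\mu=2iT_szP_\mu$, and put $Z_I=(P_\mu,\partial X^\mu)$ and $\partial_I=(\partial_\mu,0)$. Up to conventions for the orientation and for the ordering of zero modes, the contraction of Ref. [1] becomes

$$Z_I(z)Z_J(z')\sim\frac{\hbar\,\eta_{IJ}}{(z-z')^2},\qquad Z_I(z)f(z')\sim\frac{\hbar\,\partial_If}{z-z'}.\tag{2}$$

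Here $f=f(X)$, and $\eta$ pairs vectors with one-forms. Monomials are Wick ordered. Functions have weight zero, while $Z_I$ and $\partial$ have weight one.

Write $\mathcal O_{(n)}\mathcal O'$ for the coefficient of $(z-z')^{-n-1}$ in $\mathcal O(z)\mathcal O'(z')$. We use the standard rules [14]

$$(\partial\mathcal O)_{(n)}=-n\,\mathcal O_{(n-1)},\qquad \mathcal O_{(n)}\partial=\partial\,\mathcal O_{(n)}+n\,\mathcal O_{(n-1)},\tag{3}$$

$$\mathcal O'_{(n)}\mathcal O=\mp\sum_{i\ge0}\frac{(-1)^{n+i}}{i!}\,\partial^i\big(\mathcal O_{(n+i)}\mathcal O'\big),\tag{4}$$

$$[\mathcal O_{(m)},\mathcal O'_{(n)}\}=\sum_{i\ge0}\binom mi\big(\mathcal O_{(i)}\mathcal O'\big)_{(m+n-i)}.\tag{5}$$

The lower sign in Eq. (4) applies when both operators are fermionic.

A background consists of a metric $G$, a two-form $B$ with $H=dB$, and a dilaton $\Phi$. Put $e^\phi=\sqrt{|\det G|}\,e^{-2\Phi}$ and $\operatorname{div}v=e^{-\phi}\partial_\mu(e^\phi v^\mu)$. Define

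$$\beta_{\mu\nu}=R_{\mu\nu}+2\nabla_\mu\nabla_\nu\Phi-\tfrac14H_{\mu\rho\tau}H_\nu{}^{\rho\tau}-\tfrac12e^{2\Phi}\nabla^\rho(e^{-2\Phi}H_{\rho\mu\nu}),\tag{6}$$

$$\Sigma=R+4\nabla^2\Phi-4|d\Phi|^2-\tfrac1{12}H_{\mu\nu\rho}H^{\mu\nu\rho}.\tag{7}$$

A generalised vector $a=v+\xi$ is identified with the current $a^IZ_I=v^\mu P_\mu+\xi_\mu\partial X^\mu$. Thus $\partial f$ is identified with $df$, and we set $\operatorname{div}a=\operatorname{div}v$. The pairing is $\langle a,e\rangle=a^Ie_I$, and the Dorfman bracket is

$$[a,e]^I=a^J\partial_Je^I-e^J\partial_Ja^I+e_J\partial^Ia^J .$$

The operator $\mathcal L_a=[a,\cdot\,]$ preserves the pairing, and $[a,e]+[e,a]=d\langle a,e\rangle$.

The lifts $v_\pm=v+i_vB\pm Gv$ span two orthogonal bundles $V_\pm$, with $\langle v_\pm,w_\pm\rangle=\pm2G(v,w)$. The generalised metric $\mathcal G$ equals $\pm1$ on $V_\pm$. On a bracket, the subscript $\pm$ denotes projection to $V_\pm$. Hitchin's formula [15] reads

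$$[w_-,v_+]_+=(\nabla^+_wv)_+,\qquad [v_+,w_-]_-=(\nabla^-_vw)_-,\tag{8}$$

where $(\nabla^\pm_\nu v)^\mu=\nabla_\nu v^\mu\pm\frac12H_{\nu\rho}{}^\mu v^\rho$.

For a tensor $Y_{\mu\nu}$, acting as $(Yw)^\mu=Y^\mu{}_\nu w^\nu$, define a one-form $\mathcal DY$ by

$$\begin{aligned}\mathcal DY(w)&=\operatorname{div}(Yw)-\operatorname{tr}(Y\circ\nabla^-w)\\&=\big[e^{2\Phi}\nabla^\mu(e^{-2\Phi}Y_{\mu\nu})+\tfrac12Y^{\mu\rho}H_{\mu\nu\rho}\big]w^\nu .\end{aligned}\tag{9}$$

It satisfies

$$\mathcal D(\nabla^+v)(w)-w(\operatorname{div}v)=\beta_{\mu\nu}v^\mu w^\nu,\qquad 2\,\mathcal D\beta=d\Sigma .\tag{10}$$

For the first identity, insert $Y_{\mu\nu}=\nabla_\nu v_\mu+\frac12H_{\nu\rho\mu}v^\rho$ in Eq. (9). The first derivatives of $v$ cancel, and the second derivatives give the Ricci tensor. This description of the generalised Ricci tensor is close to that of Ševera and Valach [16]. The second identity is the standard consequence of $dH=0$ and the contracted Bianchi identity [17].

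We shall twice use a *locality principle*. Suppose that a differential polynomial in the background has zero gradient for every smooth background, and vanishes for constant ones. Then it vanishes identically, because any germ can be joined smoothly to a constant background inside a small ball.

## III. OBTAINING THE BOSONIC SYMMETRY TO ALL LOOPS

In this section $\mathcal O_n=\hbar^{-1}\mathcal O_{(n)}$, which obeys the same rules (3)–(5). Every operator of weight two is uniquely of the form

$$W(N,y)=\tfrac12N^{IJ}Z_IZ_J+\partial(y^IZ_I),$$

with $N$ symmetric. We call $N$ its matrix and $y$ its vector part. As in Ref. [2], the momentum and energy densities are

$$S=W\big(1,-\tfrac\hbar2d\phi\big),\qquad T=W(M,m),\qquad M=\mathcal G+O(\hbar),\quad m=O(\hbar).$$

The counterterms are the higher orders of $M$, $m$ and $\phi$.

The operator $S_0$ is $\partial$, and $S_1$ measures the weight. Also $S_2S=0$ and $S_3S=\hbar D$. Modulo $\hbar$, single contractions give

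$$\begin{gathered}T_0f=\mathcal G\,df,\qquad T_1a=\mathcal Ga,\qquad T_1W(N,0)=W(\mathcal GN+N\mathcal G,0),\\ T_2W(N,y)=2\mathcal Gy,\qquad T_1f=T_2a=T_3W=0 .\end{gathered}\tag{11}$$

The same formulas hold for $S$ with $\mathcal G$ replaced by $1$.

Closure requires $S_2T=0$. By Eq. (11), this fixes $m$ recursively in terms of $M$ and $\phi$, and we impose it throughout. The remaining data are

$$U=T_1T-2S,\qquad t=S_3T,\qquad r=T_3T .$$

Equation (4) gives $T_2T=\frac12\partial r$ and $T_0T=\frac12\partial(T_1T)-\frac1{24}\partial^3r$. Equation (5) then gives

$$[S_2,T_1]=T_2,\qquad [S_3,T_1]=2T_3+t_1,\qquad [T_1,T_2]=-\tfrac12(T_1T)_2+\tfrac14r_0 .$$

Apply these three relations to $T$ and reorder with Eq. (4). The results are the exact identities

$$S_2U=\tfrac12\partial r,\tag{12}$$

$$S_3U=2r+2T_1t-2\hbar D,\tag{13}$$

$$T_2U=\tfrac12T_0r+\partial\big(\tfrac16T_1r+\tfrac13T_3U-\tfrac43t\big).\tag{14}$$

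If $U=0$ and $t=0$, then $r=\hbar D$. In that case $(S\pm T)/2\hbar$ are commuting Virasoro fields with $c=D$. Our task is therefore to arrange $U=t=0$.

**The vector part of the anomaly.** Suppose that the matrix of $U$ is $O(\hbar^k)$, with $k\ge1$. We claim that the vector part of $U$ and $dr$ are both $O(\hbar^{k+1})$.

Assume that $U=O(\hbar^i)$ for some $1\le i\le k$. This holds for $i=1$ by Eq. (11). Equation (12) gives $dr=O(\hbar^i)$, and Eq. (14) then gives $dt=O(\hbar^i)$. Since $S_3U$ and $T_1t$ each carry a further factor $\hbar$, Eq. (13) gives $dr=O(\hbar^{i+1})$. By Eq. (12), the vector part of $U$ is $O(\hbar^{i+1})$. Induction on $i$ proves the claim.

**Double contractions.** Put $(\operatorname{div}N)_K=e^{-\phi}\partial_I(e^\phi N^I{}_K)$. For $y=O(\hbar)$, Wick's theorem gives, modulo $\hbar^2$,

$$S_2a=\hbar\operatorname{div}a,\qquad S_2W(N,y)=2y+\hbar\operatorname{div}N .$$

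Hence $m=-\frac\hbar2\operatorname{div}\mathcal G+O(\hbar^2)$. To the same accuracy,

$$T_2a=\hbar\operatorname{div}(\mathcal Ga),\tag{15}$$

$$\big(T_2W(N,y)\big)_K=2(\mathcal Gy)_K+\hbar\Big[\tfrac12N_{IJ}\partial_K\mathcal G^{IJ}+\mathcal G^{IJ}\partial_IN_{JK}-N^{IJ}\partial_I\mathcal G_{JK}+(N\operatorname{div}\mathcal G)_K\Big].$$

The first three terms in the square bracket are the double contractions. The last one comes from $m$. Thus

$$(T_2-\mathcal GS_2)W(N,y)=\hbar\,\mathcal BN+O(\hbar^2),\qquad \mathcal BN=\tfrac12\operatorname{tr}(N\,d\mathcal G)+\operatorname{div}[\mathcal G,N].\tag{16}$$

The generalised Lie derivative is $\mathcal L_e\mathcal G=e^I\partial_I\mathcal G+[\Xi,\mathcal G]$, where $\Xi_{IJ}=\partial_Ie_J-\partial_Je_I$. The Leibniz rule therefore gives

$$\langle\mathcal BN,e\rangle=\tfrac12\operatorname{tr}(N\mathcal L_e\mathcal G)+\operatorname{div}([\mathcal G,N]e).$$

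Now let $N$ anticommute with $\mathcal G$. We identify it with the tensor $N_{\mu\nu}$ defined by $\langle v_+,Nw_-\rangle=N_{\mu\nu}v^\mu w^\nu$. Equation (8) gives $(\mathcal L_{w_-}\mathcal G)u_+=-2(\nabla^-_uw)_-$, so that

$$\langle\mathcal BN,w_-\rangle=\mathcal DN(w).\tag{17}$$

Pairing with $w_+$ gives the same expression with $N_{\mu\nu}$ transposed and $H$ reversed.

**One loop.** The result here is that of Ref. [2]. We derive it to fix the normalisation. Apply $[T_0,T_2]=-(T_1T)_1$ to $a=v_+$, and use Eqs. (3) and (4):

$$2a+U_1a=-T_2(a_0T)+\partial T_2T_1a+2T_1T_1a-2T_0T_2a-2\partial T_1T_2a.\tag{18}$$

Pair this with $w_-$, modulo $\hbar^2$. Writing $T_1=\mathcal G+\hbar\Delta$ on currents, we have $T_1T_1a=a+\hbar(\mathcal G+1)\Delta a\in V_+$, which drops out. By Eq. (15), the last four terms of Eq. (18) contribute $3\hbar\,w(\operatorname{div}v)$.

For the first term, use $a_0T=W(\mathcal L_a\mathcal G,0)+O(\hbar)$ and $a_0S=-\frac\hbar2\partial^2\operatorname{div}v$. Applying the derivation $a_0$ to $S_2T=0$ gives $S_2(a_0T)=-\hbar\,\mathcal G\,d\operatorname{div}v$. Equation (16) then yields

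$$T_2(a_0T)=\hbar\,\mathcal B(\mathcal L_a\mathcal G)-\hbar\,d\operatorname{div}v .$$

By Eq. (8), $\mathcal L_a\mathcal G$ corresponds to the tensor $4\nabla^+v$. Equations (17) and (10) now give

$$\langle U_1v_+,w_-\rangle=4\hbar\big[w(\operatorname{div}v)-\mathcal D(\nabla^+v)(w)\big]=-4\hbar\,\beta_{\mu\nu}v^\mu w^\nu+O(\hbar^2).\tag{19}$$

This is independent of the counterterms. It proves the necessity in Result A.

**Reduction to the background.** Following Ref. [18], write $M=\mathcal G+\hbar F$, with $F$ commuting with $\mathcal G$. A shift of $F$ by $\hbar^iF'$ changes the matrix of $U$ by $4\hbar^{i+1}\mathcal GF'$, plus higher orders. Hence there is a unique series $F$ for which this matrix anticommutes with $\mathcal G$. Call the matrix $\hbar\mathcal E$.

The coefficients of $\mathcal E$ and $t$ are universal differential polynomials in the background. They vanish for constant backgrounds. The background itself may be taken to be a series in $\hbar$.

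Suppose that $\mathcal E=\hbar^{k-1}N+O(\hbar^k)$, and subtract $\mathcal G$ times Eq. (12) from Eq. (14). By the claim above, $T_0r-\mathcal G\,dr$ and $T_1r$ are $O(\hbar^{k+2})$. So is $T_3U$, whose leading term $\frac12\hbar^{k+1}\operatorname{tr}(\mathcal GN)$ vanishes. We obtain the conservation law

$$\hbar^{k+1}\mathcal BN=-\tfrac43\,dt+O(\hbar^{k+2}).\tag{20}$$

For $k=1$, Eqs. (19), (17) and (10), together with the locality principle, give

$$\mathcal E=-4\beta+O(\hbar),\qquad t=\tfrac32\hbar^2\Sigma+O(\hbar^3).\tag{21}$$

**All orders.** Start from an analytic Ricci-flat metric, with $B=\Phi=0$. Assume that the background has been corrected so that, for some $\ell\ge1$,

$$\mathcal E=4\hbar^\ell q+O(\hbar^{\ell+1}),\qquad t=-\tfrac32\hbar^{\ell+2}p+O(\hbar^{\ell+3}).$$

For $\ell=1$ this holds with no correction. Equations (20) and (17) give

$$\nabla^\mu q_{\mu\nu}=\nabla^\mu q_{\nu\mu}=\tfrac12\partial_\nu p.\tag{22}$$

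Shift $(G,B,\Phi)$ by $\hbar^\ell(h,\omega,\varphi)$. By Eq. (21), this advances $\ell$ by one provided that

$$\begin{gathered}\delta R_{\mu\nu}(h)+2\nabla_\mu\nabla_\nu\varphi=q_{(\mu\nu)},\qquad \tfrac12(d^*d\omega)_{\mu\nu}=q_{[\mu\nu]},\\ G^{\mu\nu}\delta R_{\mu\nu}(h)+4\nabla^2\varphi=p.\end{gathered}\tag{23}$$

We solve these equations with the Cauchy–Kovalevskaya (CK) theorem, in three steps.

(i) By Eq. (22), the two-form $q_{[\mu\nu]}$ is coclosed, so locally it equals $d^*C$. Solve $(dd^*+d^*d)C'=C$ and take $\omega=2d^*C'$.

(ii) Solve $2\nabla^2\varphi=p-q^\mu{}_\mu$. The last equation in (23) then follows from the first. Equation (22) and $R_{\mu\nu}=0$ show that $s_{\mu\nu}=q_{(\mu\nu)}-2\nabla_\mu\nabla_\nu\varphi$ obeys

$$\nabla^\mu s_{\mu\nu}=\tfrac12\partial_\nu s^\mu{}_\mu.\tag{24}$$

(iii) It remains to solve $\delta R_{\mu\nu}(h)=s_{\mu\nu}$. Use Gaussian coordinates about a non-null analytic hypersurface $x^0=0$, with induced metric $g$ and second fundamental form $\mathsf k$. Set $h_{0\mu}=0$. The tangential equations are of CK form for $h_{ij}$, and can be solved for any analytic data.

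The error $\epsilon=\delta R(h)-s$ then has only the components $\epsilon_{0\mu}$. It obeys Eq. (24), by the linearised Bianchi identity. This is a homogeneous first-order CK system for $\epsilon_{0\mu}$. Thus $\epsilon=0$ provided that it vanishes on the hypersurface.

That requirement consists of the linearised Gauss and Codazzi constraints, with sources. Choose the data in the form $\delta g=\chi g$ and $\delta(\mathsf k-g\operatorname{tr}\mathsf k)=\mathcal L_Vg$, which is possible for $D\ge3$. The constraints become a determined second-order system for $(\chi,V)$. Up to nonzero factors, its principal parts are $(D-2)\nabla^2\chi$ and $\nabla^2V+\operatorname{grad}\operatorname{div}V$ on the hypersurface. Every non-null direction is non-characteristic, so the CK theorem solves it.

Induction on $\ell$ gives $\mathcal E=0$ and $t=0$ to all orders. The vector part of $U$ then vanishes as well, and the algebra closes.

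**Two loops.** The substitution $(P,\hbar)\to(-P,-\hbar)$ preserves Eq. (2). It reverses the sign of $S$ and of each product $\mathcal O_n\mathcal O'$, and it exchanges $V_+$ with $V_-$. For an $\hbar$-independent background with $B=0$, it fixes $T$, by the uniqueness of $F$. It therefore sends $U\to-U$ and $t\to t$, which means

$$\mathcal E_{\mu\nu}(\hbar)=\mathcal E_{\nu\mu}(-\hbar),\qquad t(\hbar)=t(-\hbar).$$

At the step $\ell=1$, the tensor $q$ is thus antisymmetric and $p=0$. We may take $h=\varphi=0$. This completes the proof of Result A.

In particular, every analytic Ricci-flat metric is consistent at two loops, including those with $R_{\mu\lambda\rho\tau}R_\nu{}^{\lambda\rho\tau}\neq0$. Hence Eq. (1) can be a necessary condition only for $\alpha=0$, in agreement with Ref. [3].

## IV. THE EXACT CONFORMAL ALGEBRAS

We now set $\hbar=1$ and add fermions $\psi_I=(b_\mu,c^\mu)$ of weight $\frac12$, with $\psi_I(z)\psi_J(z')\sim\eta_{IJ}/(z-z')$. Write $\psi(a)=a^I\psi_I$, and let $\psi^\pm_\mu$ denote $\psi$ of the two lifts of $\partial_\mu$. The fields

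$$Q=\psi^IZ_I-\partial\psi(d\phi),\qquad L=S+\tfrac12\partial\psi^I\psi_I$$

form an $N=1$ algebra with $c=3D$ [6]. In particular,

$$Q(z)Q(z')\sim\frac{2D}{(z-z')^3}+\frac{2L}{z-z'},\tag{25}$$

and $Q$ is primary of weight $\frac32$. Wick's theorem gives

$$Q_{(0)}f=\psi(df),\qquad Q_{(1)}\psi(a)=\operatorname{div}a,\qquad \big(Q_{(0)}\psi(a)\big)_{(0)}\psi(e)=\psi([a,e]).\tag{26}$$

The modes of $X$ and $\psi$ act as derivatives with respect to the creation modes of $P$ and $\psi$. This gives a *commutant principle*. An operator that commutes with all functions contains no $P$. If it also has regular products with all fermions, it is a differential polynomial in $X$.

On a general target, the charts are glued into the chiral de Rham complex twisted by $H$ [5,6,8]. The gluing maps preserve products and weights, and commute with $Q_{(0)}$. They transform $f$ and $\psi(a)$ as functions and generalised vectors. By Eq. (26) and the commutant principle, two local versions of $Q$ differ by a polynomial in $X$. The difference is fermionic, so it vanishes, and $Q$ is global.

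**The involution.** A metric-dependent automorphism of the chiral de Rham complex appears in Sec. 6 of Ref. [8], where it is applied to Calabi–Yau targets. Reflection in $V_+$ is also used for the generating Dirac operator in Ref. [16]. We need such a map for arbitrary backgrounds, and construct it directly.

For antisymmetric $A$, put $j(A)=\frac12A^{IJ}\psi_I\psi_J$. Then $j(A)_{(0)}\psi(a)=\psi(Aa)$, and

$$j(A)(z)\,j(A')(z')\sim\frac{\operatorname{tr}A(z)A'(z')}{2(z-z')^2}+\frac{j([A,A'])}{z-z'} .$$

Let $A_\mu=\mathcal G\partial_\mu\mathcal G$ and $\kappa_{\mu\nu}=-\frac14\operatorname{tr}A_\mu A_\nu=\frac14\operatorname{tr}\partial_\mu\mathcal G\,\partial_\nu\mathcal G$. Define

$$\sigma f=f,\qquad\sigma\psi(a)=\psi(\mathcal Ga),\qquad\sigma P_\mu=P_\mu+j(A_\mu)+\kappa_{\mu\nu}\partial X^\nu.\tag{27}$$

We check that the images obey the free-field products. Since $\partial_\mu\mathcal G+A_\mu\mathcal G=0$, the product of $\sigma P_\mu$ with $\sigma\psi_I$ is regular. In $\sigma P_\mu(z)\,\sigma P_\nu(z')$, the double pole is $\frac12\operatorname{tr}A_\mu A_\nu+2\kappa_{\mu\nu}=0$. The simple pole is

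$$j\big(\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu]\big)+\Big[\tfrac12\operatorname{tr}(\partial_\rho A_\mu\,A_\nu)+\partial_\mu\kappa_{\nu\rho}-\partial_\nu\kappa_{\mu\rho}+\partial_\rho\kappa_{\mu\nu}\Big]\partial X^\rho .$$

The first term vanishes because $A=\mathcal G^{-1}d\mathcal G$ is flat. The three $\kappa$ terms sum to $\frac12\operatorname{tr}(\partial_\mu\partial_\rho\mathcal G\,\partial_\nu\mathcal G)$. The remaining trace is the negative of this, because $\partial_\mu\mathcal G$ anticommutes with $\mathcal G$. The other products are immediate, so $\sigma$ extends to a homomorphism of the operator algebra.

Restoring the Wick order gives

$$\sigma j(A_\mu)=j(\mathcal GA_\mu\mathcal G)+\tfrac12\operatorname{tr}(A_\nu A_\mu)\,\partial X^\nu=-j(A_\mu)-2\kappa_{\mu\nu}\partial X^\nu .$$

Hence $\sigma^2=1$.

Let $\sigma'$ be another weight-preserving involution with the same action on functions and fermions. By the commutant principle, $\theta_\mu=\sigma'P_\mu-\sigma P_\mu$ is a one-form. Then $\sigma'^2P_\mu=P_\mu+2\theta_\mu$, which forces $\theta_\mu=0$. Thus $\sigma$ is unique, and therefore globally defined.

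The key property is

$$\sigma L=L.\tag{28}$$

Indeed, $\sigma$ commutes with $L_{(0)}=\partial$ and with the weight $L_{(1)}$. So the $(0)$ and $(1)$ modes of $\sigma L-L$ vanish. Its higher modes annihilate functions and fermions, for reasons of weight. By the commutant principle, $\sigma L-L$ is a polynomial in $X$, and is fixed by $\sigma$. It is also odd under $\sigma$, so it vanishes.

**The generators.** Define

$$Q_\pm=\tfrac12(Q\pm\sigma Q),\qquad L_\pm=\tfrac12Q_{\pm(0)}Q_\pm.\tag{29}$$

For $B=0$, the classical part of $\sigma Q$ is

$$G^{\mu\nu}b_\nu\big(P_\mu+\Gamma^\rho_{\mu\tau}b_\rho c^\tau\big)+G_{\mu\nu}c^\mu\partial X^\nu .$$

This is the Hamiltonian supercurrent of the $(1,1)$ sigma model [7]. The classical bosonic part of $L_+-L_-$ is the energy density $W(\mathcal G,0)$.

By Eq. (28), the right side of Eq. (25) is even under $\sigma$. The odd part of that equation says that the singular terms of $Q_+(z)Q_-(z')+Q_-(z)Q_+(z')$ cancel. Moreover $Q_{+(2)}Q_-$ is a $\sigma$-odd function, and so is zero. With $\mathcal R=Q_{+(1)}Q_-$, Eq. (4) now gives

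$$Q_{+(0)}Q_-=-Q_{-(0)}Q_+=\tfrac12\partial\mathcal R.\tag{30}$$

The whole mixed product is thus determined by one $\sigma$-odd operator of weight one.

**Odd operators of weight one.** Such an operator maps functions to $\sigma$-odd functions, that is, to zero. It therefore contains no $P$. One-forms and unmixed fermion bilinears are even under $\sigma$. So it has the form $\Psi(Y)=\frac12Y^{\mu\nu}\psi^+_\mu\psi^-_\nu$, where $Y$ is determined by

$$\psi(w_-)_{(0)}\,\Psi(Y)_{(0)}\,\psi(v_+)=2G(v,Yw).\tag{31}$$

We claim that

$$\psi(w_-)_{(0)}\,Q_{+(1)}\Psi(Y)=-\mathcal DY(w).\tag{32}$$

To see this, take dual frames $e_i$ and $e^i$ of $V_+$, and let $E^i$ be the vector part of $e^i$. Then $\Psi(Y)=\sum_i\psi(u_i)\psi(e^i)$, where $u_i\in V_-$ and $\langle u_i,w_-\rangle=\langle e_i,(Yw)_+\rangle$. Equations (5) and (26) give

$$Q_{(1)}\Psi(Y)=\sum_i\psi\big([u_i,e^i]+e^i\operatorname{div}u_i-u_i\operatorname{div}e^i\big).$$

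Its $V_-$ component is $Q_{+(1)}\Psi(Y)$. By Eq. (8) and the invariance of the pairing,

$$\langle[u_i,e^i],w_-\rangle=-E^i\langle u_i,w_-\rangle+\langle u_i,(\nabla^-_{E^i}w)_-\rangle .$$

Since $\sum_i\langle u_i,w_-\rangle E^i=Yw$, the total is $-\operatorname{div}(Yw)+\operatorname{tr}(Y\circ\nabla^-w)$. This proves Eq. (32).

**The anomaly.** Equations (5) and (30) give

$$\{Q_{+(1)},Q_{-(0)}\}=\tfrac12\mathcal R_{(0)},\qquad\{Q_{+(2)},Q_{-(0)}\}=\mathcal R_{(1)}.\tag{33}$$

Apply the first relation to $\psi(v_+)$. By $\sigma$-parity, $Q_{+(1)}\psi(v_+)=\operatorname{div}v$, while $Q_{-(0)}\psi(v_+)$ is the odd part of $Q_{(0)}\psi(v_+)$. For $e\in V_+$, Eq. (8) gives $\langle[v_+,e],w_-\rangle=\langle e,(\nabla^+_wv)_+\rangle$. Equations (26) and (31) then identify

$$Q_{-(0)}\psi(v_+)=\Psi(\nabla^+v).$$

Pairing with $\psi(w_-)$ and using Eqs. (32) and (10), we find

$$\tfrac12\,\psi(w_-)_{(0)}\mathcal R_{(0)}\psi(v_+)=-\mathcal D(\nabla^+v)(w)+w(\operatorname{div}v)=-\beta_{\mu\nu}v^\mu w^\nu .$$

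Comparison with Eq. (31) gives, with no approximation,

$$\mathcal R=-\tfrac12\beta^{\mu\nu}\psi^+_\mu\psi^-_\nu.\tag{34}$$

Next let $f_\pm=Q_{\pm(2)}Q_\pm$. The even part of Eq. (25) gives $f_++f_-=2D$ and $L_++L_-=L$. Apply the second relation in Eq. (33) to $Q_+$, and use Eqs. (3), (4) and (30):

$$Q_{-(0)}f_+=\mathcal R_{(1)}Q_++\tfrac12Q_{+(2)}\partial\mathcal R=2\,Q_{+(1)}\mathcal R.\tag{35}$$

By Eqs. (32), (34) and (10), this says $df_+=2\mathcal D\beta=d\Sigma$. For a constant background, $Q_+$ is the supercurrent of $D$ free superfields, so $f_+=D$. The locality principle gives $f_\pm=D\pm\Sigma$. Finally, Eq. (4) gives $Q_{\pm(1)}Q_\pm=\frac12\partial f_\pm$.

The exact algebra for an arbitrary background is therefore

$$Q_\pm(z)Q_\pm(z')\sim\frac{D\pm\Sigma}{(z-z')^3}\pm\frac{\partial\Sigma}{2(z-z')^2}+\frac{2L_\pm}{z-z'},\tag{36}$$

$$Q_+(z)Q_-(z')\sim-\frac{\beta^{\mu\nu}\psi^+_\mu\psi^-_\nu}{2(z-z')^2}-\frac{\partial\big(\beta^{\mu\nu}\psi^+_\mu\psi^-_\nu\big)}{4(z-z')},\tag{37}$$

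with all fields on the right evaluated at $z'$.

**Closure.** The product (37) is regular if and only if $\beta_{\mu\nu}=0$. In that case $\Sigma$ is constant on a connected target, by Eq. (10). Also, the algebras generated by $Q_+$ and $Q_-$ commute. Hence $L_\pm$ acts on them as $L$ does on its own sector and as zero on the other.

By Eq. (28), each $Q_\pm$ is primary of weight $\frac32$ for $L$, and so for $L_\pm$. Equivalently,

$$[L_{\pm(n)},Q_{\pm(0)}]=\tfrac n2\,Q_{\pm(n-1)} .$$

Applying this to $Q_\pm$ and using Eq. (36) gives the Virasoro product for $L_\pm$, with $c_\pm=\frac32(D\pm\Sigma)$. Restoring $\hbar$ completes the proof of Result B.

As a check, consider the three-sphere of squared radius $k\hbar$ with parallelising torsion. It has $\hbar\Sigma=4/k$, so $c_\mp=\frac92\mp\frac6k$. These are the known exact central charges of the supersymmetric $SU(2)$ current algebra at levels $\pm k$.

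## V. DISCUSSIONS

The two-loop failure found in Ref. [1] reflects the class of improvement terms considered there. The antisymmetric anomaly is a conserved current, and it is cancelled by a two-form that solves a differential equation. Once such shifts of the background are admitted, no local obstruction arises at any order.

With fermions, no shift is needed and the loop expansion terminates. Every Ricci-flat manifold carries two commuting $N=1$ algebras with $c_\pm=3D/2$. This covers $\mathrm{Spin}(7)$ manifolds and metrics without Killing spinors, such as Schwarzschild and Kerr. Conversely, the product of the two supercurrents measures the Ricci tensor exactly.

Result A is local and formal. We claim neither convergence nor a common domain for all orders. Globally, the bosonic operator algebra is itself obstructed by the first Pontryagin class [19]. Result B has none of these restrictions.

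Both results concern the ordering prescription (2), whose vacuum is not the ground state of the sigma-model Hamiltonian. They therefore do not contradict the higher-loop terms in the beta functions of the unitary model. How the two quantisations are related remains open.
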